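\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tor}{\mathfrak t}
\newcommand{\Mo}{\mathring M}
\newcommand{\A}{\mathcal A}

\title{Regular ambitoric orbifold completions:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dixon's theorem that the free part of a regular
ambitoric orbifold completion embeds in a completable ambitoric ansatz space
with polygonal moment map images. The proof completes coordinate rectangles
inside the orbit space, and needs no description of its boundary. It covers the
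barycentric metric, both K\"ahler metrics, and the invariant metrics with
diagonal Ricci tensor.
\end{abstract}

\tableofcontents

\section{Introduction}

An ambitoric $4$-manifold carries two conformally related K\"ahler metrics
$g_\pm$, of opposite orientations, which are toric for the same torus $\T$.
Examples include the Riemannian Kerr metrics and the orthotoric K\"ahler
surfaces. Apostolov, Calderbank and Gauduchon \cite{ACG1} showed that a regular
ambitoric structure is given near a generic point, in suitable coordinates $x$
and $y$, by a quadratic polynomial $q$ and two functions $A(x)$ and $B(y)$. The
global question is whether completeness forces a single such model to describe
the whole space.

For compact orthotoric orbifolds, the coordinates fill out a rectangle
\cite{ACGT,Legendre}. For the regular ambitoric compactifications of
\cite{ACG2}, global coordinates are part of the definition. The general answer
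is due to Dixon \cite[Theorem 1.2]{Dixon}. He allows the ambitoric structure to
be defined only on a dense open subset $\Mo$ of a complete orbifold $(M,g)$. The
metric $g$ may be $g_\pm$, the barycentric metric $g_0$, or one of the metrics
$g_p$ with diagonal Ricci tensor, where $p$ is a quadratic polynomial orthogonal
to $q$. The definitions are recalled in section \ref{secDefs}.

The metric $g_p$ is undefined where $p(x,y)=0$, and as in \cite{Dixon} this
locus counts as boundary. For an ansatz space $\A$ we therefore put
$\A^g:=\A\cap\{p(x,y)>0\}$ if $g=g_p$, and $\A^g:=\A$ otherwise. We prove
Dixon's theorem in the following form, which also specifies the ansatz space:

\begin{theorem}\label{thmMain}
Let $(M,\Mo,g,J_+,J_-,\T)$ be a connected regular ambitoric orbifold completion
with $g\in\{g_0,g_\pm\}\cup\{g_p\}_{p\perp q}$. Then $\Mo$ has an ambitoric
embedding, isometric for $g$, into an ambitoric ansatz space
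$\A=I_x\times I_y\times\T$, where $I_x,I_y\subset\R$ are open intervals and
$x-y$ and $q(x,y)$ are positive on $I_x\times I_y$. Moreover:
\begin{itemize}
\item The image is open and dense in $\A^g$. It equals $\A^g$ if $\Mo$ contains
every free orbit of $M$.
\item $\A^g$ is $g$-completable, and its completion is $M$.
\item The moment map images $\mu^\pm(\A)$ and $\mu^\pm(\A^g)$ are open convex
polygons, possibly unbounded, with at most four and five sides respectively.
\end{itemize}
\end{theorem}

The only earlier proof that we know of is the one in \cite{Dixon}. It computes
the gauge group of the local form, and compares the completion with those of two
auxiliary metrics by means of Busemann functions. It then analyses folds, edges
and corners case by case, applies a non-proper version of the
Lokal-global-Prinzip for convexity, and glues charts by a \v Cech argument.

We use none of these steps. A single conic in $\tor^*$ supplies coordinates on
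the universal cover of the orbit space. One formula for the length of a Killing
field shows that two adjacent sides of a coordinate rectangle can be completed
to the whole rectangle, as long as $p$ is positive at the fourth vertex. It
follows that any two points are joined by just two coordinate segments, and this
makes the coordinates injective and identifies their image. Besides textbook
material, we use only the local classification and the fact that isometric
actions on orbifolds are smooth.

Several ingredients have precedents. The conic and its tangent lines come from
\cite{ACG2}. Ruling out folds by the size of the torus orbits is an idea of
\cite{Dixon}, where their volume is used together with a curvature computation.
Completing rectangles is a classical method for proving de Rham's decomposition
theorem; see for example \cite{BH}. Lemma \ref{lemPolygon} is known for compact
quadrilaterals \cite{ACG2} (see \cite{Pucek} for higher dimensions), and our
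proof is modelled on Birch's theorem \cite{Birch} for $2\times2$ tables. The
appendix uses an argument of Whitney \cite{Whitney}.

We neither use nor reprove the separate criterion for completability in
\cite[Theorem 1.1]{Dixon}. Section \ref{secExamples} shows that this criterion
needs a further condition at corners. It also shows why only one side of
$\{p=0\}$ appears in theorem \ref{thmMain}.

\subsection{Ambitoric structures and their completions}\label{secDefs}

\begin{defn}
An \emph{ambitoric} structure on a $4$-manifold consists of two oppositely
oriented K\"ahler structures $(g_\pm,J_\pm,\omega_\pm)$ with $g_-=f^2g_+$ for a
function $f>0$, and an effective action of a $2$-torus $\T$ which is isometric
and hamiltonian for both. Its \emph{barycentric metric} is $g_0:=fg_+$. A map is
\emph{ambitoric} if it is equivariant, conformal, and holomorphic for both
$J_+$ and $J_-$.
\end{defn}

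We identify each $K$ in the Lie algebra $\tor$ of $\T$ with its Killing field.
The moment maps $\mu^\pm$ take values in $\tor^*$ and satisfy
$d\mu^\pm_K=-g_\pm(J_\pm K,\cdot)$. Where the action is free, the orbits are
Lagrangian for both forms, and $\mu^\pm$ induce local diffeomorphisms from the
orbit space to $\tor^*$. The involution $-J_+J_-$ splits the tangent plane of
each orbit into two eigenlines, and likewise the tangent plane of the orbit
space. The first splitting gives two maps $\xi,\eta$ to $\mathbb P\tor$, and the
structure is \emph{regular} if $d\xi\wedge d\eta\neq0$ on a dense open set.

For quadratic polynomials $p(z)=p_0z^2+2p_1z+p_2$ and $q(z)$, possibly of lower
degree, we write
\[
p(x,y):=p_0xy+p_1(x+y)+p_2,\qquad
\langle q,p\rangle:=2q_1p_1-q_2p_0-q_0p_2 .
\]
Regularity enters only through the local classification:

\begin{theorem}[Theorem 3 of \cite{ACG1}]\label{thmLocal}
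A dense open subset of a regular ambitoric $4$-manifold is covered by charts
$(x,y,t)$, with values in $\R^2\times\tor$, in which $\tor$ acts by translating
$t$, $f=|q(x,y)/(x-y)|$, and
\begin{equation}\label{eqAnsatz}
\begin{gathered}
g_0=\frac{dx^2}{A(x)}+\frac{dy^2}{B(y)}
+\frac{A(x)\,d\tau(y)^2+B(y)\,d\tau(x)^2}{(x-y)^2q(x,y)^2},\\
\omega_+=\frac{dx\wedge d\tau(y)+dy\wedge d\tau(x)}{q(x,y)^2},\qquad
\omega_-=\frac{dx\wedge d\tau(y)-dy\wedge d\tau(x)}{(x-y)^2}.
\end{gathered}
\end{equation}
Here $q$ is a non-zero quadratic polynomial, and $d\tau$ is the image of $dt$
under a linear isomorphism $\tor\to q^\perp$, $K\mapsto\tau_K$. Conversely, these
formulas define a regular ambitoric structure wherever $A(x)$ and $B(y)$ are
smooth and positive and $(x-y)q(x,y)\neq0$.
\end{theorem}

We call these \emph{ansatz charts}. The subset of $\R^2\times\T$ where $A(x)>0$,
$B(y)>0$ and $(x-y)q(x,y)\neq0$, with the structure \eqref{eqAnsatz}, is an
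\emph{ambitoric ansatz space}. The locus $(x-y)q(x,y)=0$ is the \emph{fold}. We
write $g=g_p$ if in each ansatz chart there is a $p\perp q$ with
\[
g=\frac{|(x-y)q(x,y)|}{p(x,y)^2}\,g_0=\frac{q(x,y)^2}{p(x,y)^2}\,g_+ .
\]
When $g\in\{g_0,g_\pm\}$, every condition below which involves $p$ is to be
regarded as satisfied.

\begin{defn}[\cite{Dixon}]
A Riemannian manifold $(\Mo,g)$ is \emph{completable} if its Cauchy completion
$M$, as a metric space, is a Riemannian orbifold for a smooth extension of $g$.
If $\Mo$ is regular ambitoric with a free $\T$-action, then $M$ is a
\emph{regular ambitoric orbifold completion}.
\end{defn}

As is usual in K\"ahler geometry, the singular set of an orbifold has
codimension at least two. The action of $\T$ extends continuously to $M$ and
preserves distances. Such an action is smooth: distance-preserving bijections
lift locally to smooth isometries of the orbifold charts
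\cite[section 2.1]{Lange}, and these isometries form a Lie group acting smoothly
\cite{BZ}. So each $K\in\tor$ is a smooth vector field on $M$.

Consider the points of $M$ near which $M$ is non-singular, $\T$ acts freely, and
$g_\pm$, $J_\pm$, $\mu^\pm$ extend smoothly, with $g_\pm$ positive definite. They
form a regular ambitoric manifold with completion $M$, which contains $\Mo$ as a
dense open subset. It equals $\Mo$ if $\Mo$ contains every free orbit.
\emph{From now on we replace $\Mo$ by this manifold}, and we will show that it is
isomorphic to $\A^g$.

\section{Moment maps and coordinates}

\subsection{Moment maps of ansatz spaces}

The linear map $w\mapsto\frac12(w'q-wq')$ on quadratic polynomials has kernel
$\R q$ and image $q^\perp$. Differentiating shows that, up to additive
constants, the moment maps of \eqref{eqAnsatz} are
\begin{equation}\label{eqMoment}
\mu^+_K=\frac{w_K(x,y)}{q(x,y)},\qquad
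\mu^-_K=-\frac{\tau_K(x,y)}{x-y},\qquad
\text{where }\ \tfrac12(w_K'q-w_Kq')=\tau_K .
\end{equation}
These formulas are from \cite{ACG1}. The constant in $\mu^+_K$ can be absorbed
in $w_K$. Thus the affine functions of $\mu^+$ are exactly the quotients
$w(x,y)/q(x,y)$ with $w$ quadratic.

\begin{lemma}\label{lemPolygon}
If $x-y$ and $q(x,y)$ are positive on a product $I_x\times I_y$ of open
intervals, then $\mu^\pm(I_x\times I_y)$ are open convex polygons with at most
four sides.
\end{lemma}
\begin{proof}
Let $\mu$ be either moment map, and let $r$ be its denominator in
\eqref{eqMoment}. Then $(r\mu,r)\in\tor^*\oplus\R$ is a linear function $L$ of
$(x,1)\otimes(y,1)$. Since $I_x\neq\R$, the positive multiples of the vectors
$(x,1)$ fill the open positive quadrant in some basis of $\R^2$, and similarly
for $y$. In these bases, the cone over $\mu(I_x\times I_y)\times\{1\}$ is $L(R)$,
where $R$ is the set of matrices $X=(X_{ij})_{i,j\in\{0,1\}}$ with positive
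entries and determinant zero.

As $\mu$ is a local diffeomorphism, so is $L|_R$. Hence $\ker L$ is spanned by a
matrix $k$ which is nowhere tangent to $R$. For one choice of its sign,
\[
k_{00}X_{11}+k_{11}X_{00}-k_{01}X_{10}-k_{10}X_{01}>0\qquad\text{for all }X\in R.
\]
Letting $X$ tend to the four matrix units gives
$k_{00},k_{11}\geq0\geq k_{01},k_{10}$. A line parallel to $k$ through any matrix
with positive entries meets the open positive orthant in an interval. By these
signs, $X_{00}X_{11}/(X_{01}X_{10})$ runs from $0$ to $\infty$ along the
interval, which therefore meets $R$. So $L(R)$ is the image of the whole open
orthant, which is the interior of a convex cone with four generators.
\end{proof}

\subsection{Coordinates on the orbit space}

We do not yet know that $x$ and $y$ stay finite, so we use angles, with
$x=\tan\alpha$ and $y=\tan\beta$. If $w(x,y)$ is affine in each variable, put
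\[
\hat w(\alpha,\beta):=\cos\alpha\cos\beta\;w(\tan\alpha,\tan\beta).
\]
This is a bilinear form evaluated on $(\sin\alpha,\cos\alpha)$ and
$(\sin\beta,\cos\beta)$, so it is defined and bounded on $\R^2$. For
$\kappa(x,y):=x-y$ we get $\hat\kappa=\sin(\alpha-\beta)$. Let $\Sigma$ be the
universal cover of $\Mo/\T$.

\begin{prop}\label{propCoords}
There is a quadratic function $Q$ on $\tor^*$ with $f^{-2}=Q(\mu^+)$ on $\Mo$. If
$g=g_p$, there is an affine function $\ell_p$ with $(g_+/g)^{1/2}=\ell_p(\mu^+)$.
Moreover, there are polynomials $q$, $w_K$, $p$ as above and a local
diffeomorphism $(\alpha,\beta):\Sigma\to\R^2$ such that:
\begin{enumerate}
\item $0<\alpha-\beta<\pi$, $\hat q>0$ and $\hat p>0$ on $\Sigma$.
\item $\mu_K^+=\hat w_K/\hat q$, $f=\hat q/\hat\kappa$ and $g=\rho g_0$, where
$\rho$ is $1$, $\hat\kappa/\hat q$, $\hat q/\hat\kappa$ or
$\hat\kappa\hat q/\hat p^2$ according as $g$ is $g_0$, $g_+$, $g_-$ or $g_p$.
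\item $\partial_\alpha$ and $\partial_\beta$ span the $+1$ and $-1$ eigenlines of
$-J_+J_-$. The quotient metric of $g_0$ is $d\alpha^2/a+d\beta^2/b$, where $a,b$
are positive functions on $\Sigma$ with $\partial_\beta a=\partial_\alpha b=0$.
\end{enumerate}
\end{prop}
\begin{proof}
In an ansatz chart, $f^{-2}=\big((x+y)^2-4xy\big)/q(x,y)^2$ is a quadratic
function of $\mu^+$. So in the local coordinates $\mu^+$ on $\Mo/\T$, the third
derivatives of $f^{-2}$ vanish on a dense set, and hence everywhere. By
connectedness, $f^{-2}=Q(\mu^+)$ for a single $Q$. The same argument with second
derivatives gives $\ell_p$.

Fix an ansatz chart, and let $\Psi(\alpha,\beta)\in\tor^*$ have components
$\hat w_K/\hat q$. We can identify $\tor^*$ with the complement of a line in
$\mathbb{RP}^2$ so that $\Psi=[1:x+y:xy]$. Then $\Psi$ sends a pair of roots to
their quadratic, and $Q$ is the discriminant. It follows that
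\[
\Psi:\{\hat\kappa\hat q\neq0\}\to\{Q>0\}
\]
is a smooth covering map. It sends $\{x=c\}$ and $\{y=c\}$ into the line
$(x-c)(y-c)=0$, which is tangent to the projective conic defined by $Q$. So it
sends the two coordinate directions at a point to the two tangents from its
image to this conic. Since $Q(\mu^+)>0$, we can lift $\mu^+$ through $\Psi$ to a
local diffeomorphism $(\alpha,\beta)$ on $\Sigma$ which extends the fixed chart.
After shifting $\alpha$ by a multiple of $\pi$ and adjusting the signs of
$(q,w_K)$ and $p$, we have (1) and (2).

The conic is the same for every ansatz chart. So on a dense open set, $\alpha$ is
locally a function of one ansatz coordinate, and $\beta$ is a function of the
other. There $\partial_\alpha$ and $\partial_\beta$ are orthogonal eigenvectors,
and $a:=|d\alpha|^2_{g_0}$ and $b:=|d\beta|^2_{g_0}$ satisfy
$\partial_\beta a=\partial_\alpha b=0$. These statements hold everywhere by
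continuity. The eigenvalues are constant, and can be read off in the fixed chart.
\end{proof}

\section{Classification of regular ambitoric orbifold completions}

\subsection{Folds}

Completeness is used only in the next lemma. Its last step is to show that a
certain point of $M$ belongs to $\Mo$. This is a local regularity statement,
which is proved in the appendix.

\begin{lemma}\label{lemLimit}
Let $c$ be a half-open integral curve of $\pm\partial_\beta$ in $\Sigma$, along
which $(\alpha,\beta)$ tends to $(\alpha_*,\beta_*)$. If $b$ has a finite
positive limit along $c$ and $\hat p(\alpha_*,\beta_*)>0$, then $c$ converges in
$\Sigma$.
\end{lemma}
\begin{proof}
Along $c$, the functions $\hat\kappa$ and $\hat q$ are non-zero linear
combinations of $\sin\beta$ and $\cos\beta$, so their zeros are simple. Thus
$\rho=O(|\beta-\beta_*|^{-1})$, and the $g$-length $\int\sqrt{\rho/b}\,|d\beta|$
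is finite. A curve in $\Mo$ which follows $c$ orthogonally to the orbits
therefore converges to some $m\in M$.

For $K\in\tor$ we have $|K|_{g_+}=|d\mu^+_K|_{g_+}$. As $g=\rho fg_+$, this gives
\begin{equation}\label{eqKilling}
|K|_g^2=\rho f^2\Big(a\,(\partial_\alpha\mu^+_K)^2
+b\,(\partial_\beta\mu^+_K)^2\Big).
\end{equation}
The left side tends to the finite limit $|K|^2_g(m)$. On the right, $a$ is
constant along $c$. So is the Wronskian
$C_K:=\hat q\,\partial_\beta\hat w_K-\hat w_K\,\partial_\beta\hat q
=\hat q^2\partial_\beta\mu_K^+$. Since $\mu^+$ is a local diffeomorphism, there is
a $K$ with $C_K\neq0$, and
\[
|K|^2_g\geq\frac{\rho\,b\,C_K^2}{(\hat\kappa\hat q)^2}.
\]
For each of the four choices of $\rho$, the ratio $\rho/(\hat\kappa\hat q)$ has a
positive lower bound, because $\hat\kappa,\hat q,\hat p$ are bounded. Hence
$\hat\kappa\hat q$ cannot tend to zero. In other words, $(\alpha_*,\beta_*)$ is
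not on the fold.

It follows that $\mu^+$ tends to $\Psi(\alpha_*,\beta_*)$, where $Q$ and $\ell_p$
are positive. Also $\Psi$ is a local diffeomorphism at $(\alpha_*,\beta_*)$, so
\eqref{eqKilling} has a positive limit for every $K\neq0$. By lemma
\ref{lemExtend}, $m\in\Mo$. So the projection of $c$ converges in $\Mo/\T$, and
$c$ converges in the covering space $\Sigma$.
\end{proof}

\subsection{Rectangles}

\begin{defn}
An \emph{$\alpha$-segment} is a compact piece, possibly a point, of an integral
curve of $\partial_\alpha$ in $\Sigma$. We define \emph{$\beta$-segments}
similarly. An \emph{elbow} consists of an $\alpha$-segment joining $m_{00}$ to
$m_{10}$ and a $\beta$-segment joining $m_{10}$ to $m_{11}$. Write
$(\alpha_i,\beta_j)$ for the coordinates of $m_{ij}$. We call $m_{00}$ and
$m_{11}$ the \emph{ends} of the elbow, and $(\alpha_0,\beta_1)\in\R^2$ its
\emph{missing vertex}.
\end{defn}

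\begin{lemma}\label{lemFlip}
If $\hat p>0$ at the missing vertex of an elbow, then some $m_{01}\in\Sigma$ is
joined to $m_{00}$ by a $\beta$-segment and to $m_{11}$ by an $\alpha$-segment.
\end{lemma}
\begin{proof}
Consider the rectangle in $\R^2$ with vertices $(\alpha_i,\beta_j)$. Its sides are
shorter than $\pi$, by proposition \ref{propCoords}(1). Since $\hat p$ is
positive at the vertices, bilinearity shows that it is positive on the whole
rectangle.

Let $S$ be the $\alpha$-segment of the elbow. Let $\varphi_s$ be the flow of
$\pm\partial_\beta$, with the sign chosen so that $\varphi_{s_1}(m_{10})=m_{11}$
for some $s_1\geq0$. As $S$ is compact, the times $s\geq0$ for which $\varphi_s$
is defined on all of $S$ form an interval $[0,s_*)$. For these times,
$\varphi_s(S)$ is an $\alpha$-segment, so $b$ takes the constant value
$b(\varphi_s(m_{10}))$ on it.

If $s_*\leq s_1$, then this value has a finite positive limit as $s\to s_*$. By
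lemma \ref{lemLimit}, every flow line starting on $S$ then extends to time $s_*$,
which is a contradiction. So $s_*>s_1$, and we take
$m_{01}:=\varphi_{s_1}(m_{00})$.
\end{proof}

Passing to the elbow through $m_{01}$ will be called a \emph{flip}. For $g_0$ and
$g_\pm$, every elbow can be flipped. For $g_p$, the condition $p\perp q$ provides
enough flips, through the following identity. For a bilinear form $r$, write
$r_{ij}:=\hat r(\alpha_i,\beta_j)$. Then
\[
r_{00}r_{11}-r_{01}r_{10}=\sin(\alpha_0-\alpha_1)\sin(\beta_0-\beta_1)\det r .
\]
The polarization of $\det$ vanishes on the pair $(\kappa,p)$, since $\kappa$ is
skew and $p$ is symmetric. It vanishes on $(q,p)$ since $\langle q,p\rangle=0$.
So whenever $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ are coordinates of
points of $\Sigma$,
\begin{equation}\label{eqIdentity}
r_{01}p_{10}+r_{10}p_{01}=r_{00}p_{11}+r_{11}p_{00}>0
\qquad\text{for }r\in\{\kappa,q\}.
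\end{equation}

\begin{lemma}\label{lemVertex}
$\hat\kappa$ and $\hat q$ are positive at the missing vertex of every elbow.
\end{lemma}
\begin{proof}
If the elbow can be flipped, then the missing vertex comes from a point of
$\Sigma$. Otherwise $g=g_p$ and $p_{01}\leq0$. Since $r_{10}$ and $p_{10}$ are
positive, \eqref{eqIdentity} gives $r_{01}>0$.
\end{proof}

\begin{prop}\label{propElbow}
Any two points of $\Sigma$ are the ends of an elbow.
\end{prop}
\begin{proof}
Since $\Sigma$ is connected, the points are joined by a finite chain of segments.
Take a chain with as few segments as possible, so that their types alternate.
Suppose that it has three consecutive segments, leading from a point with
coordinates $(\alpha_0,\beta_0)$ to one with coordinates $(\alpha_1,\beta_1)$.
They form two overlapping elbows, whose missing vertices are $(\alpha_0,\beta_1)$
and $(\alpha_1,\beta_0)$. By lemma \ref{lemVertex}, $\kappa_{01}$ and
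$\kappa_{10}$ are positive. If $g=g_p$, then \eqref{eqIdentity} shows that
$p_{01}>0$ or $p_{10}>0$. So in every case one of the two elbows can be flipped.
This puts two segments of the same type next to each other, and merging them
shortens the chain, which is a contradiction.
\end{proof}

\subsection{The classification result}

\begin{proof}[Proof of theorem \ref{thmMain}]
An elbow whose ends have the same coordinates is a single point. So by
proposition \ref{propElbow}, $(\alpha,\beta)$ is injective on $\Sigma$.

Let $I_\alpha$ and $I_\beta$ be the ranges of $\alpha$ and $\beta$, which are open
intervals. A point of $I_\alpha\times I_\beta$ has the form
$(\alpha(m),\beta(m'))$ with $m,m'\in\Sigma$. For an elbow with ends $m$ and $m'$,
this point either lies under the bend or is the missing vertex. By lemmas
\ref{lemVertex} and \ref{lemFlip}, $\hat\kappa$ and $\hat q$ are positive there,
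and the point is in the image of $\Sigma$ exactly when $\hat p>0$. Thus
\[
\Sigma\cong(I_\alpha\times I_\beta)\cap\{\hat p>0\},
\]
and $0<\alpha-\beta<\pi$ on all of $I_\alpha\times I_\beta$.

In particular, $I_\alpha\cup I_\beta$ lies in an open interval of length $\pi$.
Adding one constant to both angles, we may take this interval to be
$(-\frac\pi2,\frac\pi2)$. This composes our bilinear forms with a rotation, which
fixes $\kappa$ and preserves symmetry and orthogonality. Now $x=\tan\alpha$ and
$y=\tan\beta$ have ranges $I_x,I_y\subset\R$, and $x-y$ and $q(x,y)$ are positive
on $I_x\times I_y$. The value of $\mu^+$ determines $x+y$ and $xy$, and hence
$(x,y)$. So $\mu^+$ is injective on $\Sigma$. Since it factors through $\Mo/\T$,
we have $\Sigma=\Mo/\T$.

Two points with the same value of $x$ are the ends of an elbow, which must be a
single $\beta$-segment. So $|dx|^2_{g_0}=A(x)$ for a smooth positive function $A$
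on $I_x$. Likewise $|dy|^2_{g_0}=B(y)$. Together with $q$, and with $\tau$ defined
from the $w_K$ by \eqref{eqMoment}, these functions give an ansatz space
$\A=I_x\times I_y\times\T$.

The planes orthogonal to the orbits define a connection on $\Mo\to\Sigma$. It is
flat in the ansatz charts, and hence everywhere. As $\Sigma$ is simply connected,
the connection form is $dt$ for an equivariant map $t:\Mo\to\T$. So
\[
(x,y,t):\Mo\to\A^g
\]
is an equivariant diffeomorphism. By construction it preserves the connection,
$\mu^+$, $f$, $\rho$, the quotient metric and the two eigenlines. These determine
everything else. Indeed, $\omega_+=\langle d\mu^+\wedge dt\rangle$ and
$|K|_{g_+}=|d\mu^+_K|_{g_+}$ give $g_+$ and $J_+$, while $J_-=\pm J_+$ on the
complex lines spanned by the two eigenlines. The map is therefore ambitoric and
isometric for $g$. It follows that $\A^g$ is $g$-completable, with completion $M$.

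Finally, lemma \ref{lemPolygon} describes $\mu^\pm(\A)$. If $g=g_p$, then by
\eqref{eqMoment} the function $p(x,y)/q(x,y)$ is affine in $\mu^+$, and
$p(x,y)/(x-y)$ is affine in $\mu^-$ because $p\perp q$. So $\mu^\pm(\A^g)$ is cut
out of $\mu^\pm(\A)$ by one more affine inequality.
\end{proof}

\section{Examples}\label{secExamples}

These examples are not used in the proof. The first shows that the part of $\A$
where $p<0$ need not be completable.

\begin{ex}
Take $q=1$, $p(x,y)=-(x+y)$, $A=(x-1)(x+2)$ on $(1,2)$, and $B=(1-y)(y+2)$ on
$(-2,-1)$. The moment coordinates $u=(x-1)(1-y)$ and $v=(x+2)(y+2)$ have
orthogonal differentials, with $|du|^2_{g_+}=3u$ and $|dv|^2_{g_+}=3v$. So for a
suitable lattice, $g_+$ is the flat metric of $\mathbb C^2$, and
$p=1-\frac13(u+v)=1-\frac14|z|^2$. The $g_p$-completion of $\{p>0\}$ is thus the
Poincar\'e ball.

Now multiply $A$ by a smooth function $(1,2)\to[1,2]$ which equals $1$ near $x=1$
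and has no limit at $x=2$. The new metric on the ball is smooth and uniformly
equivalent to the old one, so it is complete. On the side $p<0$, the segment
$y=-\frac32$, $\frac74\leq x<2$ has finite length, but the Killing field with
$\tau_K=1$ has no limiting length along it. So that side is not completable.
\end{ex}

The second shows that the conditions in \cite[Theorem 1.1]{Dixon} are not
sufficient for completability.

\begin{ex}
Take $q=1$, $A=x(1-x)$, $B=-y(1+y)$ and $g=g_+$, with the lattice generated by the
polynomials $2$ and $2z$. In the language of \cite{Dixon}, the four edges have
compatible normals and are at finite distance. The only fold is the corner
$x=y=0$, which is positive, so all of the conditions hold. However, the scalar
curvature of this orthotoric metric is $-(A''(x)+B''(y))/(x-y)=4/(x-y)$
\cite{ACG1}. It is unbounded near the corner, which is at finite distance, so the
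completion is not a Riemannian orbifold.
\end{ex}

\appendix

\section{Appendix: Extension into the completion}

Recall that $\Mo$ was made maximal in section \ref{secDefs}. The following lemma
uses only this and the functions $Q$ and $\ell_p$ of proposition
\ref{propCoords}.

\begin{lemma}\label{lemExtend}
Let $m_n\in\Mo$ converge to $m\in M$. Suppose that $\mu^+(m_n)$ tends to a point
$\nu$ where $Q$ and $\ell_p$ are positive, and that no non-zero $K\in\tor$
vanishes at $m$. Then $m\in\Mo$.
\end{lemma}
\begin{proof}
Let $U/\Gamma$ be an orbifold chart centred at $m$, with $0\in U\subset\R^4$, and
let $\mathring U\subset U$ be the preimage of $\Mo$. There is a constant $C$ such
that any $z,z'\in\mathring U$ near $0$ are joined in $\mathring U$ by a curve of
length at most $C|z-z'|$. To see this, join them by a nearly straight curve which
avoids the singular set; this is possible because that set has codimension at
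least two. Cut the curve into pieces which are much shorter than its distance
from the singular set, and move the division points slightly into $\mathring U$.
As $M$ is the Cauchy completion of $\Mo$, each piece can be replaced by the lift
of a nearly minimizing curve in $\Mo$.

The ratio $g_+/g$ is one of $Q^{1/2}$, $1$, $Q$, $\ell_p^2$, evaluated at $\mu^+$,
and $g_-=g_+/Q(\mu^+)$. So $g_\pm/g$ are functions of $\mu^+$ which are smooth and
positive on a closed disc $D$ about $\nu$. Put $\sigma=(\mu^+,\mu^-,J_+,J_-)$, and
consider the equations
\[
d\mu^\pm_K=-g_\pm(J_\pm K,\cdot),\qquad\nabla^{g_\pm}J_\pm=0 .
\]
After substituting the first into the Christoffel symbols of the second, they
take the form $d\sigma=F(z,\sigma)\,dz$. Here $F$ is smooth for $z\in U$ and
$\mu^+\in D$, and does not involve $\mu^-$. Since $J_\pm$ are orthogonal,
$d\sigma$ is bounded near $0$ as long as $\mu^+\in D$.

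It follows that $\mu^+$ cannot leave $D$ along a short curve in $\mathring U$
starting over $m_n$, for $n$ large. By the first paragraph, $\mu^+\to\nu$ as
$z\to0$, and $\sigma$ is Lipschitz near $0$. So $\sigma$ extends continuously to a
neighbourhood of $0$ in $U$. Integrating along the same curves gives
\[
\sigma(z')-\sigma(z)=F(z,\sigma(z))(z'-z)+o(|z'-z|)
\]
uniformly for $z,z'\in\mathring U$ near $0$, and by continuity for all $z,z'$ near
$0$. Thus the extension is $C^1$ and satisfies $d\sigma=F(z,\sigma)\,dz$, so it is
smooth by induction. Hence $g_\pm$, $J_\pm$ and $\mu^\pm$ extend smoothly over
$0$.

If $K_1,K_2$ is a basis of $\tor$, then $K_1,K_2,J_+K_1,J_+K_2$ is a basis of
$T_0U$, since $J_+\tor$ is orthogonal to $\tor$. This basis is fixed by $\Gamma$,
so $\Gamma$ is trivial. It is also fixed by the stabilizer of $m$ in $\T$. The
stabilizer therefore acts trivially near $m$, and so it is trivial, as $\T$ acts
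freely on $\Mo$. Free orbits form an open set, so $m\in\Mo$ by maximality.
\end{proof}

\begin{thebibliography}{ACGT04}

\bibitem[ACG15]{ACG2}
V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon.
Ambitoric geometry II: Extremal toric surfaces and Einstein $4$-orbifolds.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 1075--1112. arXiv:1302.6979.

\bibitem[ACG16]{ACG1}
V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon.
Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures.
\emph{J. Reine Angew. Math.} 721 (2016), 109--147. arXiv:1302.6975.

\bibitem[ACGT04]{ACGT}
V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and C.~W.~T{\o}nnesen-Friedman.
Hamiltonian $2$-forms in K\"ahler geometry II: Global classification.
\emph{J. Differential Geom.} 68 (2004), 277--345.

\bibitem[BH83]{BH}
R.~A.~Blumenthal and J.~J.~Hebda.
De Rham decomposition theorems for foliated manifolds.
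\emph{Ann. Inst. Fourier} 33, no.~2 (1983), 183--198.

\bibitem[Bir63]{Birch}
M.~W.~Birch.
Maximum likelihood in three-way contingency tables.
\emph{J. Roy. Statist. Soc. Ser. B} 25 (1963), 220--233.

\bibitem[BZ07]{BZ}
A.~V.~Bagaev and N.~I.~Zhukova.
The isometry groups of Riemannian orbifolds.
\emph{Sibirsk. Mat. Zh.} 48 (2007), 723--741.

\bibitem[Dix16]{Dixon}
K.~Dixon.
Regular ambitoric $4$-manifolds: from Riemannian Kerr to a complete
classification. arXiv:1604.03156.

\bibitem[Lan20]{Lange}
C.~Lange.
Orbifolds from a metric viewpoint.
\emph{Geom. Dedicata} 209 (2020), 43--57. arXiv:1801.03472.

\bibitem[Leg11]{Legendre}
E.~Legendre.
Toric geometry of convex quadrilaterals.
\emph{J. Symplectic Geom.} 9 (2011), 343--385. arXiv:0909.4512.

\bibitem[Puc23]{Pucek}
R.~P\'u\v cek.
Factorization structures, cones, and polytopes. arXiv:2311.07328.

\bibitem[Whi34]{Whitney}
H.~Whitney.
Functions differentiable on the boundaries of regions.
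\emph{Ann. of Math.} 35 (1934), 482--485.

\end{thebibliography}

\end{document}
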